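\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Kbar}{\overline K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ok}{\mathcal O_K}
\newcommand{\Obar}{\overline{\mathcal O}_K}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aar}{A_K^{\mathrm{arith}}}
\newcommand{\Aint}{A_K^{\mathrm{int}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

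\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Integral and $p$-adic Bost-Connes systems: short proofs]
{Short proofs for integral and $p$-adic Bost-Connes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11R37, 11R42, 13F35, 46L55}
\keywords{Bost-Connes system, periodic Witt vectors, integral model,
Deligne-Ribet measure, $p$-adic KMS condition}

\begin{document}

\begin{abstract}
We give short proofs of Yalkinoglu's two theorems on integral and $p$-adic
Bost-Connes systems. The integral model is identified with a graded
stabilizer of the ring of periodic Witt vectors. All that is needed about
Witt vectors is derived from their definition. The $p$-adic KMS forms are
given by a single integral, and the KMS condition follows from the
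invariance of the Deligne-Ribet measure under multiplication by ideals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Bost and Connes \cite{BC95} attached to $\Q$ a quantum statistical
system with the Riemann zeta function as partition function and
$\Gal(\Q^{\mathrm{ab}}/\Q)$ as symmetry group. Such a system exists for
every number field $K$ \cite{HP05,LLN09}, and by \cite{Yal13} it has a
$K$-rational form
\[
 \Aar=E_K\rtimes_\rho I_K .
\]
Here $I_K$ is the monoid of nonzero ideals of $\Ok$, and $E_K$ is an algebra
of periodic functions on $I_K$. The crossed product adjoins elements
$U_\fa,U_\fa^*$ which implement the shifts $\rho_\fa$ of these functions
(Section~\ref{sec:endo}). Over $\Q$, an integral form was found by Connes,
Consani and Marcolli \cite{CCM09}, and a $p$-adic form by Connes and Consani
\cite{CC14}. Yalkinoglu \cite{Yal25} carried both constructions over to
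number fields. Our aim is to simplify the proofs of his two main theorems,
and we devote one part to each.

\medskip
\noindent Part~\ref{part:int} concerns the rings $R_\ff$ of $\ff$-periodic
Witt vectors of Borger and de Smit \cite{BdS18} and their union
$R_K\subset E_K$. Let $\Aint\subset\Aar$ be the $\Ok$-algebra generated by
$R_K$, all $U_\fa^*$, and all $\xi U_\fa$ with $\xi\in\fa$.

\begin{theorem}[{\cite[Theorem~1.1]{Yal25}}]
\label{thm:int}
Let $K$ be any number field.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item The $\Ok$-module $\Aint$ is flat, $\Aint\cap E_K=R_K$, and
$K\otimes_{\Ok}\Aint\cong\Aar$.
\item One has
\[
 \Aint=\bigoplus_{(\fa,\fb)=1}U_\fa(\fa R_K)U_\fb^*,
\]
and an element $\sum U_\fa z_{\fa,\fb}U_\fb^*$ of this sum determines its
coefficients $z_{\fa,\fb}\in\fa R_K$.
\item For $\xi\in\fa$, the Verschiebung $V_{\fa,\xi}=\xi\rho_\fa$ maps
$R_\ff$ into $R_{\fa\ff}$. When $K=\Q$ one obtains the operators and the
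integral BC-algebra of \cite{CCM09}.
\end{enumerate}
\end{theorem}

\noindent The proof in \cite{Yal25} reduces words in the integral
generators. It relies on Borger's construction of Verschiebung
\cite[\S\S3--5]{Bor11}, on the theory of maximal $\Lambda$-orders
\cite{BdS18}, and on the computation of these orders over $\Q$
\cite{BdS08}. Our proof rests on one equivalence in the Witt ring $W$:
\[
 \rho_\fa(z)\in W\quad\Longleftrightarrow\quad z\in\fa W .
\]
We derive it directly from the maximality property which defines $W$
(Lemma~\ref{lem:key}). The normal form then follows by letting $\Aar$ act
on $E_K$ and applying operators to the function $1$. The same equivalence
gives $KR_K=E_K$ and $R_\Q=\Z[\Q/\Z]$ in a paragraph each, so none of the
three inputs above has to be quoted.

\medskip
\noindent In Part~\ref{part:p}, $p$ is a prime number. Keeping only the
operators indexed by ideals prime to $p$ and extending scalars to $\C_p$,
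one gets an algebra $A_{K,p}$. It has automorphisms $\sigma^{(\beta)}$
indexed by a disc $D_{K,p}\subset\C_p$ (Section~\ref{sec:system}). A
\emph{$p$-adic KMS form at $\beta$} is a linear map
$\varphi:A_{K,p}\to\C_p$ with
\begin{equation}
\label{eq:KMS}
 \varphi\bigl(X\sigma^{(\beta)}(Y)\bigr)=\varphi(YX)
 \qquad(X,Y\in A_{K,p}),
\end{equation}
and it is a \emph{state} if $\varphi(1)=1$. A ray class character $\chi$,
viewed as a function on $I_K$, is an element $x_\chi$ of $A_{K,p}$.

\begin{theorem}[{\cite[Theorem~1.2]{Yal25}}]
\label{thm:p}
Suppose that $K$ is totally real and different from $\Q$. Integration
against the Deligne-Ribet measures gives a $p$-adic KMS form $\varphi_\beta$
at each $\beta\in D_{K,p}\setminus\{1\}$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item For every $X\in A_{K,p}$, the function $(\beta-1)\varphi_\beta(X)$
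extends analytically to $D_{K,p}$.
\item $\varphi_\beta(x_\chi)=L_{K,p}(\beta,\chi)$ for all totally even ray
class characters $\chi$. In particular $\varphi_\beta(1)=\zeta_{K,p}(\beta)$,
and $\widehat\varphi_\beta=\varphi_\beta/\zeta_{K,p}(\beta)$ is a $p$-adic
KMS state whenever $\zeta_{K,p}(\beta)\ne0$.
\item For real quadratic $K$, every function $\widehat\varphi_\beta(X)$
extends analytically to $\beta=1$, and $\widehat\varphi_1$ is a $p$-adic KMS
state at $1$.
\end{enumerate}
\end{theorem}

\noindent In \cite{Yal25} the form is built one ray level at a time, from a
measure chosen for that level. Its independence of the choices, its
linearity and the KMS condition are each checked at the points $1-k$ and
continued analytically. We observe that the Deligne-Ribet measure is itself
invariant under ideals (Lemma~\ref{lem:inv}). One measure then serves for
all levels, and \eqref{eq:KMS} is a change of variables at each fixed
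$\beta$. Interpolation is needed only to identify the resulting functions.
For (iii), Leopoldt's classical formula for $L_p(1,\chi)$ takes the place of
Colmez's residue formula \cite{Col88}. Like \cite{Yal25}, we quote from
\cite{DR80} the existence of the measures named in the statement.

\subsection*{Outline}
Section~\ref{sec:endo} describes $\Aar$ in terms of functions on ideals.
Section~\ref{sec:witt} treats Witt vectors, and Section~\ref{sec:alg}
deduces Theorem~\ref{thm:int}. Section~\ref{sec:system} recalls the $p$-adic
system, and Section~\ref{sec:DR} proves Theorem~\ref{thm:p}.

\section*{Notation}

\noindent We fix an algebraic closure $\Kbar$ of $K$, with ring of integers
$\Obar$. The letters $\fp,\fq$ stand for primes of $K$, and $\Nm$ is the
absolute norm. For $\ff\in I_K$, the strict ray class group and field are
$\Cl(\ff)$ and $K(\ff)$. If $\fb$ is prime to $\ff$, then
$\Fr_\fb\in\Gal(K(\ff)/K)$ is its Artin symbol. Since ideals are invertible,
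an $\Ok$-submodule $M$ of a $K$-vector space satisfies
$\fa M=\{z:\fa^{-1}z\subset M\}$. We use this without comment.

\part{Integral models}
\label{part:int}

\section{The Bost-Connes endomotive}
\label{sec:endo}

\noindent The definitions in this section come from
\cite{DR80,BdS18,Yal13}.

\subsection{Periodic functions}

For a function $F$ on $I_K$ put
\[
 (\sigma_\fa F)(\fb)=F(\fa\fb),\qquad
 (\rho_\fa F)(\fb)=
 \begin{cases}F(\fb/\fa),&\fa\mid\fb,\\0,&\fa\nmid\fb.\end{cases}
\]
Both operators respect sums and products and are multiplicative in $\fa$.
Moreover
\begin{equation}
\label{eq:shift}
 \sigma_\fa\rho_\fa=\mathrm{id},\qquad
 G\,\rho_\fa(F)=\rho_\fa\bigl(\sigma_\fa(G)F\bigr),\qquad
 \sigma_\fb\rho_\fa=\rho_\fa\sigma_\fb\ \text{ if }(\fa,\fb)=1.
\end{equation}

Two ideals are \emph{$\ff$-equivalent} if they have the same gcd $\fd$ with
$\ff$ and their quotients by $\fd$ agree in $\Cl(\ff/\fd)$. The classes form
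the Deligne-Ribet monoid
\[
 \DR_\ff=\coprod_{\fd\mid\ff}\Cl(\ff/\fd),
\]
and a function on $I_K$ is \emph{$\ff$-periodic} if it factors through
$\DR_\ff$. The group $\Gal(\Kbar/K)$ acts on $\DR_\ff$ through the Artin map
to $\DR_\ff^\times=\Cl(\ff)$. The corresponding finite \'etale $K$-algebra
$E_\ff$ consists of the equivariant functions $\DR_\ff\to\Kbar$, and
$E_K=\bigcup_\ff E_\ff$.

For $y\in K(\ff)$, define $y_\ff\in E_\ff$ by $y_\ff(\fb)=\Fr_\fb(y)$ if
$(\fb,\ff)=1$ and $y_\ff(\fb)=0$ otherwise. The Galois orbits in $\DR_\ff$
are the sets $\Cl(\ff/\fd)$, so
\begin{equation}
\label{eq:E}
 E_\ff=\bigoplus_{\fd\mid\ff}
 \bigl\{\rho_\fd(y_{\ff/\fd}):y\in K(\ff/\fd)\bigr\}.
\end{equation}
In particular $\rho_\fa E_\ff\subset E_{\fa\ff}$. Clearly also
$\sigma_\fa E_\ff\subset E_\ff$.

\subsection{The arithmetic subalgebra}

One obtains $\Aar$ from $E_K$ by adjoining elements $U_\fa$ and $U_\fa^*$,
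both multiplicative in $\fa$, subject to
\[
 U_\fa^*U_\fa=1,\qquad U_\fa FU_\fa^*=\rho_\fa(F),\qquad
 U_\fa^*F=\sigma_\fa(F)U_\fa^*,
\]
and to $U_\fb^*U_\fa=U_\fa U_\fb^*$ for $(\fa,\fb)=1$. These imply
$FU_\fa=U_\fa\sigma_\fa(F)$. As usual, one can therefore move starred letters
to the right and unstarred letters to the left, and absorb a common factor
$\fd$ of the two indices into $\rho_\fd$. This gives the standard grading by
fractional ideals,
\begin{equation}
\label{eq:grading}
 \Aar=\bigoplus_{(\fa,\fb)=1}U_\fa E_KU_\fb^*,
\end{equation}
in which the displayed summand has degree $\fa\fb^{-1}$. By
\eqref{eq:shift}, $E_K$ is a left $\Aar$-module: functions act by
multiplication, $U_\fa$ acts by $\rho_\fa$, and $U_\fa^*$ acts by
$\sigma_\fa$.

\section{Periodic Witt vectors}
\label{sec:witt}

\noindent Put $\delta_\fp(x)=\sigma_\fp(x)-x^{\Nm\fp}$. By a
\emph{$\Lambda$-subring} we mean an $\Ok$-algebra $B$ of functions
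$I_K\to\Obar$ with $\sigma_\fp B\subset B$ and $\delta_\fp B\subset\fp B$ for
all $\fp$. The second condition need only be checked on generators of $B$,
because it says that two $\Ok$-algebra homomorphisms $B\to B/\fp B$ agree.

By definition, the Witt ring $W=\W_K(\Obar)$ is the $\Lambda$-subring which
contains all others \cite[\S1]{Bor11}. The values of $x\in W$ are its ghost
components, and in these coordinates the Verschiebung $V_{\fa,\xi}$ is
$\xi\rho_\fa$. The $\ff$-periodic elements of $W$ form the ring $R_\ff$, and
$R_K=\bigcup_\ff R_\ff$.

\subsection{Verschiebung from maximality}

The following lemma is in substance Borger's description of the image of
Verschiebung. In \cite[\S\S3--5]{Bor11} that description is reached through
Witt components, localization and iterated Witt functors. The proof below
uses only the definition of $W$.

\begin{lemma}
\label{lem:key}
Let $\fa\in I_K$ and let $z:I_K\to\Kbar$ be any function. Then
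$\rho_\fa(z)\in W$ if and only if $z\in\fa W$.
\end{lemma}

\begin{proof}
If the lemma holds for $\fa$ and for $\fb$, then
\[
 \rho_{\fa\fb}(z)\in W\iff\rho_\fb(\fa^{-1}z)\subset W\iff z\in\fa\fb W .
\]
So let $\fa=\fp$ be prime, and write $\rho=\rho_\fp$ and $q=\Nm\fp$.

\emph{If.} By \eqref{eq:shift}, $B=W+\rho(\fp W)$ is an algebra stable under
every $\sigma_\fq$. For $z\in\fp W$ and $\fq\ne\fp$ we have
\begin{align*}
 \delta_\fp(\rho z)&=z-\rho(z^q)\in\fp W+\rho(\fp^2W)=\fp B,\\
 \delta_\fq(\rho z)&=\rho(\delta_\fq z)\in\rho(\fp W\cap\fq W)
   =\fq\,\rho(\fp W)\subset\fq B .
\end{align*}
Hence $B$ is a $\Lambda$-subring, and $B=W$ by maximality.

\emph{Only if.} Give the set of functions $I_K\to\Kbar$ the product of the
discrete topologies. The ring operations and the $\sigma_\fq$ are
continuous, so the conditions $\fq^{-1}\delta_\fq W\subset W$ pass to the
closure of $W$. This closure is thus a $\Lambda$-subring. By maximality $W$
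is closed, and hence so is $\fp W$.

Suppose $\rho z\in W$ and put $z_n=\rho^n(z^{q^n})$. Then
$z-z_1=\delta_\fp(\rho z)\in\fp W$. By the first half $\rho z_1\in W$, so the
same argument applies to $z_1$. Inductively $z-z_n\in\fp W$ for all $n$.
Since $z_n$ is supported on multiples of $\fp^n$, it tends to $0$. Therefore
$z\in\fp W$.
\end{proof}

\subsection{The generic fibre}

The next statement is due to Borger and de Smit \cite{BdS18}. The use of
Chebotarev's theorem is theirs, and the ring $\Ok+M$ below is a global
variant of their local models.

\begin{proposition}
\label{prop:generic}
We have $R_\ff=W\cap E_\ff$ and $KR_\ff=E_\ff$.
\end{proposition}

\begin{proof}
Let $x\in R_\ff$. Choose a finite Galois extension $L/K$ containing $K(\ff)$
and the values of $x$, and let $g\in\Gal(L/K)$. By Chebotarev's theorem, $g$
is the Frobenius element of infinitely many primes $\mathfrak P\nmid\ff$ of
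$L$. For such a prime, $\fp=\mathfrak P\cap K$ acts on $\DR_\ff$ as $g$ does,
and
\[
 g(x(b))\equiv x(b)^{\Nm\fp}\equiv x(\fp b)=x(gb)\pmod{\mathfrak P}
 \qquad(b\in\DR_\ff).
\]
Hence $g(x(b))=x(gb)$, that is, $x\in E_\ff$.

For the second claim we must show $E_\ff\subset KW$. Lemma~\ref{lem:key}
shows that $KW$ is stable under all $\rho_\fd$. By \eqref{eq:E} it therefore
suffices to prove, for every $\ff$, that $W$ contains
$M=\{y_\ff:y\in\ff\Ocal\}$, where $\Ocal$ is the ring of integers of
$K(\ff)$. The $\Ok$-module $M$ is closed under products. Let $y\in\ff\Ocal$.
If $\fp\mid\ff$, then $\sigma_\fp y_\ff=0$ and $y^{\Nm\fp}\in\fp\ff\Ocal$. If
$\fp\nmid\ff$, then $\sigma_\fp y_\ff=(\Fr_\fp y)_\ff$ and
$\Fr_\fp y-y^{\Nm\fp}\in\fp\Ocal\cap\ff\Ocal=\fp\ff\Ocal$. In both cases
$\sigma_\fp M\subset M$ and $\delta_\fp M\subset\fp M$. So $\Ok+M$ is a
$\Lambda$-subring and lies in $W$.
\end{proof}

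\noindent Since $R_K=W\cap E_K$, we have $\fa R_K=\fa W\cap E_K$.
Lemma~\ref{lem:key} thus gives
\begin{equation}
\label{eq:key}
 \rho_\fa(z)\in R_K\iff z\in\fa R_K\qquad(z\in E_K).
\end{equation}

\section{The integral BC-algebra}
\label{sec:alg}

\subsection{The normal form}

\begin{proposition}
\label{prop:stab}
Let $S$ be the span of the homogeneous elements $T\in\Aar$ with
$T\cdot R_K\subset R_K$ in the module $E_K$. Then
\[
 \Aint=S=\bigoplus_{(\fa,\fb)=1}U_\fa(\fa R_K)U_\fb^* .
\]
\end{proposition}

\begin{proof}
By its definition $S$ is an $\Ok$-algebra. It contains $R_K$ and $U_\fa^*$,
and by \eqref{eq:key} it contains $\xi U_\fa$ for $\xi\in\fa$. So
$\Aint\subset S$. If $T=U_\fa zU_\fb^*$ preserves $R_K$, then
$\rho_\fa(z)=T\cdot1\in R_K$, whence $z\in\fa R_K$. So $S$ lies in the direct
sum. Finally, $U_\fa(\fa R_K)U_\fb^*$ is spanned by the products of
generators $(\xi U_\fa)xU_\fb^*$, so the direct sum lies in $\Aint$.
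\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The proposition gives (ii), since $T\cdot1=\rho_\fa(z)$ determines $z$. Its
component of degree $(1)$ reads $\Aint\cap E_K=R_K$. As a submodule of a
$K$-vector space, $\Aint$ is torsion free, hence flat, and
$K\otimes_{\Ok}\Aint$ is its $K$-span. This span contains $KR_K=E_K$,
$U_\fa$ and $U_\fa^*$, which proves (i). For $\xi\in\fa$ we have
$\xi\rho_\fa(R_\ff)\subset W\cap E_{\fa\ff}=R_{\fa\ff}$. This is (iii), except
for the comparison over $\Q$, which we make next.
\end{proof}

\subsection{Comparison with the rational case}

Let $K=\Q$, so that $\DR_n=\Z/n\Z$. Fix an isomorphism $r\mapsto\zeta_r$ from
$\Q/\Z$ to the roots of unity, and let $e(r)$ be the function
$j\mapsto\zeta_r^{\,j}$. Put $C_n=\frac1n\Z/\Z$. The $e(r)$ with $r\in C_n$
form a basis of $E_n$, so $E_n=\Q[C_n]$. Evaluating at integers gives
\begin{equation}
\label{eq:rhoQ}
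 n\rho_n(e(r))=\sum_{ns=r}e(s).
\end{equation}
Lemma~\ref{lem:key} yields a quick proof of the following theorem of
\cite{BdS08}.

\begin{proposition}
For $K=\Q$ we have $R_n=\Z[C_n]$.
\end{proposition}

\begin{proof}
Since $\delta_p(e(r))=0$ for all $p$, we have $\Z[C_n]\subset R_n$. Suppose
that the inclusion is strict. Then for some prime $p$ the ideal
$(\Z[C_n]\cap pW)/p\Z[C_n]$ of $\F_p[C_n]$ is nonzero. Write $n=qm$, with $q$
a power of $p$ and $p\nmid m$. The $p$-group $C_q$ acts on this ideal by
multiplication, so it fixes a nonzero element. Thus $pW$ contains an element
\[
 z\sum_{r\in C_q}e(r)=qz\,\rho_q(1)=\rho_q(q\,\sigma_qz),
 \qquad z\in\Z[C_m]\setminus p\Z[C_m].
\]
Lemma~\ref{lem:key}, applied to $p^{-1}q\,\sigma_qz$, gives $\sigma_qz\in pW$.
As $q$ is invertible modulo $m$, all values of $z$ are divisible by $p$. By
Fourier inversion on $C_m$, whose order is prime to $p$, so are all
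coefficients of $z$. This is a contradiction.
\end{proof}

\noindent Hence $R_\Q=\Z[\Q/\Z]$, and by \eqref{eq:rhoQ} the operator
$V_{(n),n}$ is the $\widetilde\rho_n$ of \cite{CCM09}. The integral
BC-algebra of \cite[Definition~4.7]{CCM09} adjoins to $\Z[\Q/\Z]$ elements
$\widetilde\mu_n$ and $\mu_n^*$, both multiplicative in $n$, with
\[
 \widetilde\mu_nx\mu_n^*=\widetilde\rho_n(x),\quad
 \mu_n^*x=\sigma_n(x)\mu_n^*,\quad
 x\widetilde\mu_n=\widetilde\mu_n\sigma_n(x),\quad
 \mu_n^*\widetilde\mu_n=n,
\]
and $\widetilde\mu_n\mu_m^*=\mu_m^*\widetilde\mu_n$ for $(m,n)=1$. It is
spanned by the monomials $\widetilde\mu_ae(r)\mu_b^*$ with $(a,b)=1$
\cite[\S4.4]{CCM09}. The elements $nU_{(n)}$ and $U_{(n)}^*$ satisfy these
relations, so we get a homomorphism to $A_\Q^{\mathrm{int}}$. By
Theorem~\ref{thm:int}(ii) it takes the spanning monomials to a $\Z$-basis.
It is therefore an isomorphism, and Theorem~\ref{thm:int} is proved.

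\part{\texorpdfstring{$p$}{p}-adic BC-systems}
\label{part:p}

\section{The \texorpdfstring{$p$}{p}-adic BC-system}
\label{sec:system}

\noindent This section recalls the setting of \cite[\S5]{Yal25}, which is
modelled on \cite{CC14}.

\subsection{The algebra and its automorphisms}

Fix an embedding of $\Kbar$ into $\C_p$. Since each $E_\ff$ splits over
$\C_p$, the algebra $E_{K,p}=\C_p\otimes_KE_K$ consists of all periodic
functions $I_K\to\C_p$. For a ray class character $\chi$ of conductor
$\ff_\chi$, the function $x_\chi\in E_{K,p}$ equals $\chi$ on ideals prime to
$\ff_\chi$ and vanishes elsewhere.

Let $I_K^{(p)}$ be the monoid of ideals prime to $p$. Define
$A_K^{\mathrm{int},(p)}$ in the same way as $\Aint$, but with
$\fa\in I_K^{(p)}$ only, and put
$A_{K,p}=\C_p\otimes_{\Ok}A_K^{\mathrm{int},(p)}$. From $KR_K=E_K$ and
\eqref{eq:grading} we get
\[
 A_{K,p}=\bigoplus_{\substack{\fa,\fb\in I_K^{(p)}\\(\fa,\fb)=1}}
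 U_\fa E_{K,p}U_\fb^* .
\]

Write $u\in\Z_p^\times$ as $u=\omega(u)\exp(\log_pu)$, where $\omega(u)$ is a
root of unity. Let $p^m\Z_p$ be the closed subgroup generated by the numbers
$\log_p\Nm\fa$, $\fa\in I_K^{(p)}$, and put
\[
 D_{K,p}=\{\beta\in\C_p:|\beta|_p<p^{m-1/(p-1)}\}\supset\Z_p .
\]
For $\beta\in D_{K,p}$ define a completely multiplicative function on $I_K$
by
\begin{equation}
\label{eq:w}
 w_\beta(\fa)=\omega(\Nm\fa)^{-1}\exp(-\beta\log_p\Nm\fa)
 \qquad(\fa\in I_K^{(p)}),
\end{equation}
and $w_\beta(\fa)=0$ otherwise. In the notation of \cite{Yal25}, the right
side of \eqref{eq:w} is $1/(\Nm\fa)^{(\beta)}$. The automorphism
$\sigma^{(\beta)}$ multiplies $U_\fa E_{K,p}U_\fb^*$ by
$w_\beta(\fa)/w_\beta(\fb)$.

\subsection{The KMS condition}

As in the complex theory \cite{LLN09}, the KMS condition reduces to a
scaling law; compare \cite[Proposition~5.7]{Yal25}. We include the
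verification.

\begin{lemma}
\label{lem:KMS}
Let $\ell$ be a linear form on $E_{K,p}$ with
$\ell\circ\rho_\fa=w_\beta(\fa)\ell$ for all $\fa\in I_K^{(p)}$. Extend it by
zero on the other summands of $A_{K,p}$. The result is a $p$-adic KMS form
at $\beta$.
\end{lemma}

\begin{proof}
We may take $X$ and $Y$ homogeneous in \eqref{eq:KMS}. Both sides are zero
unless $X=U_\fa xU_\fb^*$ and $Y=U_\fb yU_\fa^*$. In that case
$XY=\rho_\fa(xy)$ and $YX=\rho_\fb(xy)$, so both sides are
$w_\beta(\fb)\ell(xy)$.
\end{proof}

\section{Totally real fields and Deligne-Ribet measures}
\label{sec:DR}

\noindent From here on $K\ne\Q$ is totally real.

\subsection{Invariance of the measure}

The ideals are dense in the profinite monoid
$\DR_K=\varprojlim_\ff\DR_\ff$, and $E_{K,p}$ is its algebra of locally
constant functions. The operator $\rho_\fa$ is an isometry for the supremum
norm, so it extends to the space $C(\DR_K,\C_p)$ of continuous functions.
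The norm extends to a continuous multiplicative map $\Nm:\DR_K\to\Z_p$
\cite[(2.12)]{DR80}. On $\DR_K^\times=\Gal(K^{\mathrm{ab}}/K)$ this map is the
cyclotomic character, whose image is open. We can thus fix, once and for
all, a unit $c$ with $\log_p\Nm c\ne0$.

Put $(\theta F)(y)=F(cy)$. On $\fa\ff$-periodic functions $\theta$ equals
$\sigma_\fc$, for an ideal $\fc$ prime to $\fa\ff$ representing $c$. So
$\theta$ commutes with $\rho_\fa$, by \eqref{eq:shift}.

For a periodic function $F:I_K\to\Q$, the series
$L(s,F)=\sum_\fb F(\fb)\Nm\fb^{-s}$ has a meromorphic continuation. Its
values $L(1-k,F)$, $k\ge1$, are rational by the theorem of Siegel and
Klingen. We extend them $\C_p$-linearly to $F\in E_{K,p}$. The following is
\cite[Theorem~(8.2)]{DR80}, for test functions supported on $\DR_K$.

\begin{theorem}[Deligne-Ribet]
There is a bounded $p$-adic measure $\mu_c$ on $\DR_K$ such that
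\begin{equation}
\label{eq:DR}
 \int F\,\Nm^{k-1}\,d\mu_c=L\bigl(1-k,\;F-(\Nm c)^k\,\theta F\bigr)
 \qquad(F\in E_{K,p},\ k\ge1).
\end{equation}
\end{theorem}

\begin{lemma}
\label{lem:inv}
For all $\fa\in I_K$ and $F\in C(\DR_K,\C_p)$,
\[
 \int\rho_\fa(F)\,d\mu_c=\int F\,d\mu_c .
\]
\end{lemma}

\begin{proof}
Putting $s=0$ in $L(s,\rho_\fa F)=\Nm\fa^{-s}L(s,F)$ shows that the linear
form $L(0,\cdot)$ on $E_{K,p}$ is invariant under $\rho_\fa$. Since $\rho_\fa$
commutes with $\theta$, the case $k=1$ of \eqref{eq:DR} proves the lemma for
$F\in E_{K,p}$. These functions are dense, and $\mu_c$ is bounded.
\end{proof}

\subsection{Construction of the KMS forms}

Let $\Omega\subset\DR_K$ be the clopen set where $\Nm$ is a $p$-adic unit.
Write $\omega_p^{-k}\in E_{K,p}$ for the function equal to
$(\omega\circ\Nm)^{-k}$ on $\Omega$ and to $0$ elsewhere. The Deligne-Ribet
function $L_{K,p}(\beta,\chi)$ is the meromorphic function on
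$D_{\Q,p}\subset D_{K,p}$ with
\begin{equation}
\label{eq:Lp}
 L_{K,p}(1-k,\chi)=L(1-k,\omega_p^{-k}x_\chi)\qquad(k\ge1),
\end{equation}
and $\zeta_{K,p}$ is the case $\chi=1$. Thus the Euler factors at
$p\ff_\chi$ are omitted, as in \cite[\S6.1]{Yal25}. The values
\eqref{eq:Lp} determine the function, because a nonzero analytic function on
either disc has only finitely many zeros in $\Z_p$. The proof below also
continues $L_{K,p}$ to $D_{K,p}$.

\begin{proof}[Proof of Theorem~\ref{thm:p}, except for (iii)]
Since $I_K^{(p)}$ is dense in $\Omega$, we have $\log_p\Nm\in p^m\Z_p$ on
$\Omega$. Hence \eqref{eq:w} extends $w_\beta$ to a continuous multiplicative
function on $\DR_K$, vanishing outside $\Omega$. Put
$t=\exp((1-\beta)\log_p\Nm c)$. On its disc of convergence,
$(\exp z-1)/z$ is an invertible analytic function. So for each $n\ge1$, the
function $1-t^n$ is $\beta-1$ times an invertible analytic function on
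$D_{K,p}$.

Let $\beta\ne1$. Every $F\in E_{K,p}$ is periodic, hence fixed by some power
$\theta^n$. It follows that $1-t\theta$ is bijective on $E_{K,p}$, with
\begin{equation}
\label{eq:inverse}
 (1-t\theta)^{-1}F=\frac1{1-t^n}\sum_{j=0}^{n-1}t^j\theta^jF
 \qquad\text{if }\theta^nF=F .
\end{equation}
Define
\begin{equation}
\label{eq:phi}
 \varphi_\beta(F)=\int w_\beta\cdot(1-t\theta)^{-1}F\;d\mu_c
 \qquad(F\in E_{K,p}),
\end{equation}
and extend $\varphi_\beta$ by zero on the other summands of $A_{K,p}$. Write
$G=(1-t\theta)^{-1}F$.

\emph{The KMS condition.} The operator $\rho_\fa$ commutes with
$(1-t\theta)^{-1}$, and $\sigma_\fa w_\beta=w_\beta(\fa)w_\beta$. By
\eqref{eq:shift} and Lemma~\ref{lem:inv},
\[
 \varphi_\beta(\rho_\fa F)=\int w_\beta\,\rho_\fa(G)\,d\mu_c
 =w_\beta(\fa)\int\rho_\fa(w_\beta G)\,d\mu_c
 =w_\beta(\fa)\,\varphi_\beta(F).
\]
So $\varphi_\beta$ is a KMS form by Lemma~\ref{lem:KMS}.

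\emph{Analyticity.} For fixed $H\in E_{K,p}$,
\[
 \int w_\beta H\,d\mu_c=\sum_{i\ge0}\frac{(-\beta)^i}{i!}
 \int_\Omega\omega_p^{-1}(\log_p\Nm)^iH\,d\mu_c .
\]
The $i$-th integral has absolute value $O(p^{-mi})$, so the series converges
on $D_{K,p}$. Taking $H=\theta^jF$ and using \eqref{eq:inverse}, we obtain
(i).

\emph{Values.} At $\beta=1-k$ we have $w_\beta=\omega_p^{-k}\Nm^{k-1}$ and
$t=\omega(\Nm c)^{-k}(\Nm c)^k$. Applying \eqref{eq:DR} to $\omega_p^{-k}G$
gives
\begin{equation}
\label{eq:values}
 \varphi_{1-k}(F)=L\bigl(1-k,\;\omega_p^{-k}(G-t\theta G)\bigr)
 =L(1-k,\omega_p^{-k}F).
\end{equation}
For $F=x_\chi$ these are the values \eqref{eq:Lp}, which proves (ii).
\end{proof}

\begin{remark}
By (i) and \eqref{eq:values}, the family $\varphi_\beta$ does not depend on
$c$. If $c$ happens to fix $F$, then \eqref{eq:phi} reads
$(1-t)^{-1}\int w_\beta F\,d\mu_c$, which is the definition used in
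\cite[\S6.3]{Yal25}. So our forms are exactly the ones constructed there.
\end{remark}

\subsection{Real quadratic fields}

Let $K$ be real quadratic, with discriminant $\Delta$ and quadratic
Dirichlet character $\psi$. We use two classical facts.

First, let $\chi$ be $1$ or $\psi$. The Kubota-Leopoldt function
$L_p(s,\chi)$ takes the value $(1-\chi(p)p^{k-1})L(1-k,\chi)$ at $s=1-k$
whenever $k$ is a positive multiple of $2(p-1)$. At $s=1$ it is analytic if
$\chi=\psi$, and it has a simple pole with residue $1-1/p$ if $\chi=1$
\cite[Theorem~5.11]{Was97}.

Second, let $\zeta$ be a primitive $\Delta$-th root of unity, and put
\[
 \tau=\sum_a\psi(a)\zeta^a\ne0,\qquad
 \eta=\prod_a(1-\zeta^a)^{\psi(a)},
\]
where $a$ runs over $(\Z/\Delta\Z)^\times$. The formulas of Dirichlet and
Leopoldt \cite[Theorems~4.9 and~5.18]{Was97} state that
\begin{equation}
\label{eq:L1}
 L(1,\psi)=-\frac{\tau}{\Delta}\log|\eta|,\qquad
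 L_p(1,\psi)=-\Bigl(1-\frac{\psi(p)}p\Bigr)\frac{\tau}{\Delta}\log_p\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:p}(iii)]
Since $\sum\psi(a)=0$, the number $\eta$ is a product of powers of the
cyclotomic units $(1-\zeta^a)/(1-\zeta)$, and so is a unit. It is not a root
of unity, because $L(1,\psi)\ne0$. Hence $\log_p\eta\ne0$, and
$L_p(1,\psi)\ne0$ by \eqref{eq:L1}.

The factorization $\zeta_K(s)=\zeta(s)L(s,\psi)$ holds Euler factor by Euler
factor. It gives $\zeta_{K,p}(1-k)=L_p(1-k,1)L_p(1-k,\psi)$ for
$k=2(p-1)p^n$. Letting $n\to\infty$, we find that $\zeta_{K,p}$ has the
nonzero residue $(1-1/p)L_p(1,\psi)$ at $1$.

By (i), the forms $\varphi_\beta^*=(\beta-1)\varphi_\beta$ extend pointwise
analytically to $\beta=1$, and \eqref{eq:KMS} persists there by continuity.
We have just shown that $\varphi_1^*(1)\ne0$. Thus
$\widehat\varphi_\beta=\varphi_\beta^*/\varphi_\beta^*(1)$ is pointwise
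analytic near $1$, and its value at $1$ is a KMS state.
\end{proof}

\begin{thebibliography}{CCM09}

\bibitem[BC95]{BC95}
J.-B. Bost and A.~Connes, \emph{Hecke algebras, type III factors and phase
transitions with spontaneous symmetry breaking in number theory},
Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem[BdS08]{BdS08}
J.~Borger and B.~de Smit, \emph{Galois theory and integral models of
$\Lambda$-rings}, Bull. Lond. Math. Soc. \textbf{40} (2008), 439--446.

\bibitem[BdS18]{BdS18}
J.~Borger and B.~de Smit, \emph{Explicit class field theory and the
algebraic geometry of $\Lambda$-rings}, arXiv:1809.02295.

\bibitem[Bor11]{Bor11}
J.~Borger, \emph{The basic geometry of Witt vectors, I: The affine case},
Algebra Number Theory \textbf{5} (2011), 231--285.

\bibitem[CC14]{CC14}
A.~Connes and C.~Consani, \emph{On the arithmetic of the BC-system},
J. Noncommut. Geom. \textbf{8} (2014), 873--945.

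\bibitem[CCM09]{CCM09}
A.~Connes, C.~Consani and M.~Marcolli, \emph{Fun with $\F_1$},
J. Number Theory \textbf{129} (2009), 1532--1561.

\bibitem[Col88]{Col88}
P.~Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques},
Invent. Math. \textbf{91} (1988), 371--389.

\bibitem[DR80]{DR80}
P.~Deligne and K.~A. Ribet, \emph{Values of abelian $L$-functions at
negative integers over totally real fields},
Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[HP05]{HP05}
E.~Ha and F.~Paugam, \emph{Bost-Connes-Marcolli systems for Shimura
varieties. I. Definitions and formal analytic properties},
Int. Math. Res. Pap. (2005), 237--286.

\bibitem[LLN09]{LLN09}
M.~Laca, N.~S. Larsen and S.~Neshveyev, \emph{On Bost-Connes type systems
for number fields}, J. Number Theory \textbf{129} (2009), 325--338.

\bibitem[Was97]{Was97}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, second edition,
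Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem[Yal13]{Yal13}
B.~Yalkinoglu, \emph{On arithmetic models and functoriality of Bost-Connes
systems. With an appendix by Sergey Neshveyev},
Invent. Math. \textbf{191} (2013), 383--425.

\bibitem[Yal25]{Yal25}
B.~Yalkinoglu, \emph{On integral and $p$-adic Bost-Connes systems},
arXiv:2507.23759.

\end{thebibliography}

\end{document}
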